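\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\HHH}{\operatorname{HHH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\area}{\mathtt{area}}
\newcommand{\dinv}{\mathtt{dinv}}
\newcommand{\codinv}{\mathtt{codinv}}
\newcommand{\arm}{\mathrm{arm}}
\newcommand{\leg}{\mathrm{leg}}
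\newcommand{\newword}[1]{\emph{\textbf{#1}}}

\begin{document}

\title{A Direct Computation of the Khovanov--Rozansky Homology of Triangular Coxeter Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Caprau, Gonz\'alez, Hogancamp and Mazin
that the Coxeter knot of a triangular partition has free integral
Khovanov--Rozansky homology, with Poincar\'e series given by the triangular
Schr\"oder polynomial. We also reprove their identification of these knots with
the knots of binary sequences. The proof starts from the braid relations and
Markov moves for Rouquier complexes. It builds the auxiliary complexes by
changing crossings, without categorified idempotents, and it replaces the
isotopies in the thickened torus by one explicit conjugation in the braid group.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov--Rozansky homology assigns a triply graded abelian group to each link.
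It is difficult to compute from its definition, but for several families of
positive links the answer is a generating function from $(q,t)$-Catalan
combinatorics.

Elias and Hogancamp \cite{EH} computed it for the torus links $T(n,n)$, using
complexes that come from Hogancamp's categorified Young symmetrizers
\cite{Ho18}. Their method was extended by Hogancamp \cite{Ho17}, by Mellit
\cite{Me} to all positive torus knots, and by Hogancamp and Mellit \cite{HM} to
links indexed by pairs of binary sequences. Caprau, Gonz\'alez, Hogancamp and
Mazin \cite{CGHM} showed that the knots in this last family are the Coxeter
knots of triangular partitions, and expressed their homology by Schr\"oder
polynomials.

Here we prove the main theorem of \cite{CGHM}, over $\Z$ and in all three
gradings, without assuming any of these computations.

\subsection{Triangular Partitions and Their Schr\"oder Polynomials}

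We name a box of the first quadrant by its northeast corner
$(x,y)\in\Z_{\ge1}^2$. A partition is \newword{triangular} if it is the set of
boxes under a line of negative slope \cite{BM,BHMPS}. After a small perturbation
of the line, it takes the form
\[
\tau_{m,n,\ell}:=\{(x,y)\in\Z_{\geq 1}^2 \mid nx+my\le \ell\},
\]
where $m,n\ge1$ are coprime integers and $\ell$ is an integer with
$0\le \ell<mn$. All triples $(m,n,\ell)$ below are of this kind.

The \newword{triangular Schr\"oder polynomial} $S_{m,n,\ell}(q,t,a)$ is defined
in \cite{CGHM} as a sum over invariant subsets of $\Z_{\ge0}$; see Definition
\ref{def:S}. It can also be written as
\begin{equation}\label{eq:dyck}
S_{m,n,\ell}(q,t,a)=\sum_{\lambda\subset\tau_{m,n,\ell}}
q^{\area(\lambda)}t^{\dinv(\lambda)}
\prod_{\Box\text{ addable to }\lambda}\bigl(1+at^{-\xi(\lambda,\Box)}\bigr).
\end{equation}
Our proof does not use this second form. We derive it in Appendix
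\ref{app:dyck}, so that either form may serve as the definition.

\subsection{Coxeter Knots and the Main Theorem}

In the braid group $\Br_M$, put
\[
c_j:=\sigma_1\cdots\sigma_{j-1},\qquad d_j:=\sigma_{j-1}\cdots\sigma_1,\qquad
Y_j:=d_jc_j\qquad(1\le j\le M).
\]
The $Y_j$ are the commuting Jucys--Murphy braids, and $Y_1=1$. For a partition
$\tau$ and $M>\tau_1$, the \newword{Coxeter knot} $K_\tau$ \cite{OR} is the
closure of
\[
\beta^{\mathrm{cox}}_{M,\tau}:=\Bigl(\prod_{y\ge1}Y_{\tau_y+1}\Bigr)d_M .
\]
This is the braid of \cite{CGHM}, conjugated by the half twist. Increasing $M$
is a Markov move, so $K_\tau$ depends only on $\tau$.

For binary sequences $\uu=0^i10^{i'}$ and $\vv=0^j10^{j'}$, let $M=i+i'+1$ and
let $K_{\uu,\vv}$ be the closure of
\begin{equation}\label{eq:oneone}
\beta(\uu,\vv):=(\sigma_1\cdots\sigma_i)(\sigma_1\cdots\sigma_{M-1})^j
(\sigma_2\cdots\sigma_{M-1})^{j'}\in\Br_M .
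\end{equation}
We write $\delta(\uu,\vv)$ for the normalizing exponent of this braid, and
$\PC^{\mathrm{KR}}_K$ for the Poincar\'e series of the Khovanov--Rozansky
homology of $K$ (see \S\ref{ss:KR}).

\begin{introthm}[{\cite[Theorem 3]{CGHM}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item If $\tau$ is triangular, then $K_\tau$ is isotopic to some $K_{\uu,\vv}$.
Every $K_{\uu,\vv}$ with one component is isotopic to $K_\tau$ for a triangular
$\tau$ with $|\tau|=\delta(\uu,\vv)$.
\item For $\tau=\tau_{m,n,\ell}$, the Khovanov--Rozansky homology of $K_\tau$ is
free over $\Z$, and
\[
S_{m,n,\ell}(q,t,a)=(1-q)\,(at^{-1/2}q^{-1/2})^{-|\tau|}\,
\PC^{\mathrm{KR}}_{K_\tau}(q,t,a).
\]
In particular, $S_{m,n,\ell}$ is determined by $\tau$.
\end{enumerate}
\end{introthm}

\subsection{Relation to Earlier Work}

We keep the recursive strategy of the earlier papers. The use of an exact
triangle together with parity is due to Elias and Hogancamp \cite{EH}, the
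sweeping line to Mellit \cite{Me}, and the recursion on binary sequences to
Hogancamp and Mellit \cite{HM}. Reading these sequences from an invariant subset
is an idea of Gorsky, Mazin and Vazirani \cite{GMV}. The simplification lies in
the three supports on which the proof in \cite{CGHM} rests.

\smallskip
\emph{The complexes.} The recursion needs bounded complexes that absorb
crossings. In \cite{Ho18} they come out of the study of an unbounded idempotent
complex and its endomorphism ring. Proposition \ref{prop:K} builds them
directly. We lift a two-strand map through a sequence of crossing changes, and
the obstructions vanish for degree reasons. Obtaining the partial trace from the
two Markov moves follows \cite{Ho18}. A different lifting argument, for
projectors in type $B$, appears in \cite{Ca}.

\smallskip
\emph{The knots.} In \cite{CGHM}, the knot $K_\tau$ is first identified with a
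monotone knot by a theorem of Galashin and Lam \cite{GL}, and then with
$K_{\uu,\vv}$ by comparing diagrams. Proposition \ref{prop:conj} shows that the
two braids are conjugate by an explicit permutation braid. For torus knots, a
conjugacy of this kind was proved algebraically by Lee and Lee \cite{LL}.

\smallskip
\emph{The recursions.} The proof in \cite{CGHM} quotes the homological recursion
of \cite{HM} and the combinatorial one of \cite{GMV}. Here the first reduces to
five braid identities, and no complex has to slide past a strand. We normalize
it so that its coefficients are the factors in the definition of
$S_{m,n,\ell}$. The comparison is then one table.

\smallskip
The other results of \cite{CGHM}, on compactified Jacobians and on hook
components in the shuffle theorem, are not treated here.

\subsection{Structure of the paper}
In \S\ref{sec:KR} we list the standard facts that we assume, construct the
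absorbing complexes and derive the recursion. In \S\ref{sec:S} we solve the
recursion. In \S\ref{sec:knot} we identify the knots and prove Theorem
\ref{thm:main}. Appendix \ref{app:dyck} proves \eqref{eq:dyck}.

\section{Khovanov--Rozansky Homology and Absorbing Complexes}\label{sec:KR}

\subsection{Permutation Braids}

Braid words are read from left to right. We regard $\Br_{M-1}$ as the subgroup
of $\Br_M$ on the first $M-1$ strands. For $\beta\in\Br_{M-1}$, let $\beta^+$ be
its image under $\sigma_i\mapsto\sigma_{i+1}$. The braid relations give
\begin{equation}\label{eq:shift}
\beta^+c_M=c_M\beta,\qquad \beta d_M=d_M\beta^+ .
\end{equation}
In particular, $Y_M$ commutes with $\Br_{M-1}$.

For a sequence $z=(z_1,\dots,z_M)$ of distinct numbers, let $T(z)$ be the
positive permutation braid that sorts $z$. Thus any two strands cross at most
once, and the strand starting at position $j$ ends at the rank of $z_j$. If
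$\bar z$ is obtained by deleting $z_j$, then
\begin{equation}\label{eq:T}
T(z)=\begin{cases}
d_j\,T(\bar z)^+&\text{if $z_j$ is the smallest entry,}\\
\sigma_j\cdots\sigma_{M-1}\,T(\bar z)&\text{if $z_j$ is the largest entry.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:rotate}
Let $z_j$ be the smallest entry of $z$, and obtain $z'$ by replacing it with a
number larger than all the others. Then $T(z)\,c_M=Y_j\,T(z')$.
\end{lemma}
\begin{proof}
We have $d_jT(\bar z)^+c_M=d_jc_MT(\bar z)
=d_jc_j\cdot\sigma_j\cdots\sigma_{M-1}T(\bar z)$.
\end{proof}

\subsection{Rouquier Complexes and Their Homology}\label{ss:KR}

We use the gradings of \cite{CGHM}. Let $R=\Z[x_1,\dots,x_M]$, with each $x_i$
of degree $q$. Let $\Omega=q^{1/2}t^{1/2}$ be the shift that raises
cohomological degree by one. Let $R^i\subset R$ be the subring of polynomials
symmetric in $x_i,x_{i+1}$, and put $B_i=q^{-1/2}R\otimes_{R^i}R$. We write
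$\otimes_R$ as juxtaposition.

Let $\CC_M$ be the homotopy category of bounded complexes whose terms are finite
sums of shifted products of the $B_i$, the empty product being $R$. Adding a
last strand gives a functor $\CC_{M-1}\to\CC_M$, which we omit from the
notation. We denote a braid and its Rouquier complex by the same symbol, so that
\[
\sigma_i=(t^{-1/2}B_i\to R),\qquad \sigma_i^{-1}=(R\to t^{1/2}B_i).
\]
The differentials are multiplication and
$1\mapsto x_i\otimes1-1\otimes x_{i+1}$. We set
$\Hom^p(X,X'):=\bigoplus_i\Hom(q^i\Omega^pX,X')$.

The group $\HHH(X)$ is obtained by applying Hochschild cohomology to each term
of $X$ and taking homology. It sends exact triangles to long exact sequences,
and its part of Hochschild degree zero is $\HHH^0(X)=\Hom^*(R,X)$. The shift $a$
raises Hochschild degree by one. It is normalized so that, on one strand,
$\HHH(R)$ is free with Poincar\'e series $(1+a)/(1-q)$.

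We assume the following standard facts, all valid over $\Z$. See
\cite{Kh,Kr}, \cite[\S3.3]{Ho18}, and the summary in \cite[\S2.3]{HM}.
\begin{enumerate}
\item[(F1)] The complexes $\sigma_i^{\pm1}$ satisfy the relations of $\Br_M$ in
$\CC_M$. Tensoring with $B_i$, on either side, is a self-adjoint functor.
\item[(F2)] $\HHH(X\beta)\cong\HHH(\beta X)$ for $X\in\CC_M$ and
$\beta\in\Br_M$.
\item[(F3)] For $X\in\CC_{M-1}$ we have $\HHH(X\sigma_{M-1})\cong\HHH(X)$ and
$\HHH(X\sigma_{M-1}^{-1})\cong aq^{-1}\Omega\,\HHH(X)$, where the right sides
are computed on $M-1$ strands.
\end{enumerate}
Suppose $\beta\in\Br_M$ has exponent sum $e$ and its closure has $c$ components.
Its \newword{normalizing exponent} is $\delta(\beta)=(e+c-M)/2$, and the
\newword{Khovanov--Rozansky homology} of the closure is the link invariant
$(at^{1/2}q^{-1/2})^{\delta(\beta)}\HHH(\beta)$.

The next lemma collects three known properties of one crossing. The map $\phi$
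is the crossing change used for link splitting in \cite{GH}, and the cone of
$\psi$ is the two-strand complex of \cite{EH}.

\begin{lemma}\label{lem:crossing}
\leavevmode
\begin{enumerate}
\item If a braid $\gamma$ satisfies $\gamma\sigma_i=\sigma_j\gamma$, then
$\gamma B_i\simeq B_j\gamma$.
\item There is a map $\phi\colon\sigma_i\to t^{-1}\sigma_i^{-1}$ with an exact
triangle $\Omega^{-1}R\to\Cone(\phi)\to t^{-1}R\to$.
\item There is a map $\psi\colon qt^{-1}\sigma_i^{-1}\to\sigma_i$ such that
$\psi B_i$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) There is no nonzero bimodule map $R\to R\otimes_{R^i}R$ of degree zero.
Hence $\Hom(R,\sigma_i)=\Z$, generated by the inclusion of $R$, whose cone is
$t^{-1/2}B_i$. Conjugation by $\gamma$ is an exact autoequivalence that fixes
$R$ and sends $\sigma_i$ to $\sigma_j$. It sends a generator to a generator, and
so matches the cones.

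(2) Compose the projection $\sigma_i\to t^{-1/2}B_i$ with the inclusion
$t^{-1/2}B_i\to t^{-1}\sigma_i^{-1}$. Their cones are $\Omega^{-1}R$ and
$t^{-1}R$.

(3) Write $x'=1\otimes x_i$, so that $B_i=R[x']/\bigl((x'-x_i)(x'-x_{i+1})\bigr)$
up to shift. The sequence
\[
0\to R\xrightarrow{\ x'-x_{i+1}\ }B_i\xrightarrow{\ x'-x_i\ }B_i
\xrightarrow{\ x'\mapsto x_i\ }R\to0
\]
is exact. Its middle arrow defines $\psi$, and the sequence is $\Cone(\psi)$.
Its terms are free left $R$-modules, so it has a left $R$-linear contraction.
The left and right actions of $R^i$ agree, so the contraction is also right
$R^i$-linear. Therefore $\Cone(\psi)\otimes_{R^i}R\simeq0$.
\end{proof}

\subsection{Absorbing Complexes}

\begin{definition}
A complex $\KK\in\CC_k$ is \newword{absorbing} if $\KK B_i\simeq0$ for all
$i<k$.
\end{definition}

\begin{lemma}\label{lem:absorb}
Let $\KK\in\CC_k$ be absorbing.
\begin{enumerate}
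\item We have $B_i\KK\simeq0$ for $i<k$, and
$\alpha\KK\simeq\KK\simeq\KK\alpha$ for $\alpha\in\Br_k$.
\item For $M>k$ and $\beta\in\Br_{M-1}$,
\[
\HHH(\KK\,d_{k+1}\beta^+)\cong\HHH(\KK\beta),\qquad
\HHH(\KK\,c_{k+1}^{-1}\beta^+)\cong aq^{-1}\Omega\,\HHH(\KK\beta).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By adjunction, $\Hom^*(B,\KK)=0$ for every nonempty product $B$ of
$B_1,\dots,B_{k-1}$. Hence $\Hom^*(B,B_i\KK)=\Hom^*(B_iB,\KK)=0$ for every
product $B$, empty or not. These products generate $\CC_k$, so
$B_i\KK\simeq0$. The claim about $\alpha$ now follows from the form of the
complexes $\sigma_i^{\pm1}$.

(2) Put $\eta=\sigma_{M-2}\cdots\sigma_k$, so that
$d_M=\eta^+d_{k+1}=\sigma_{M-1}\eta\,d_k$. By \eqref{eq:shift},
\[
\eta^+(d_{k+1}\beta^+)(\eta^+)^{-1}=d_M(\beta\eta^{-1})^+
=\beta\eta^{-1}\sigma_{M-1}\eta\,d_k .
\]
The braid $\eta^+$ uses none of the first $k$ strands, so it commutes with
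$\KK$, and conjugating by it does not change $\HHH$. By (F2) and (F3) we may
then delete $\sigma_{M-1}$. This leaves
$\HHH(\KK\beta d_k)\cong\HHH(d_k\KK\beta)\cong\HHH(\KK\beta)$. For the second
formula, replace each generator by its inverse in $\eta$, in $\sigma_{M-1}$ and
in the $d_j$. This turns $d_j$ into $c_j^{-1}$, and the same argument applies.
\end{proof}

Complexes with the following properties were first obtained by Hogancamp
\cite{Ho18}. Our normalization differs from that of \cite{EH,HM} by
$t^{-\binom k2}$.

\begin{proposition}\label{prop:K}
There are absorbing complexes $\KK_k\in\CC_k$ for $k\geq1$, with $\KK_1=R$, and
exact triangles
\begin{equation}\label{eq:triangle}
qt^{-k}\KK_k\longrightarrow\KK_kY_{k+1}\longrightarrow\KK_{k+1}\longrightarrow .
\end{equation}
\end{proposition}
\begin{proof}
We carry along one more hypothesis, which is clear for $k=1$:
\begin{equation}\label{eq:hyp}
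\text{$\KK_k$ lies in cohomological degrees $\le0$, and
$\HHH^0(\KK_k)$ lies in cohomological degree $0$.}
\end{equation}
Suppose that $\KK=\KK_k$ has been constructed, and work in $\CC_{k+1}$.

\emph{Step 1: changing crossings.} For $1\le j\le k$ put
\[
X_j:=t^{1-j}\,\KK\,\sigma_k\cdots\sigma_{j+1}\,\sigma_j^2\,
\sigma_{j+1}\cdots\sigma_k,\qquad
E_j:=\KK\,\sigma_k\cdots\sigma_{j+1}\,\sigma_j\,\sigma_{j+1}\cdots\sigma_k .
\]
Applying $\phi$ to one factor $\sigma_j$ of $X_j$ gives maps
\[
\KK Y_{k+1}=X_1\xrightarrow{\phi_1}X_2\xrightarrow{\phi_2}\cdots
\xrightarrow{\phi_{k-1}}X_k=t^{1-k}\KK\sigma_k^2 ,
\]
and $\Cone(\phi_j)$ is an extension of $t^{-j}E_j$ by $\Omega^{-1}t^{1-j}E_j$.
We claim that for $j<k$,
\begin{equation}\label{eq:E}
E_jB_k\simeq0\qquad\text{and}\qquad\Hom^p(\KK,E_j)=0\ \text{ for }p<0 .
\end{equation}

The braid in $E_j$ equals
$\sigma_j\cdots\sigma_{k-1}\sigma_k\sigma_{k-1}\cdots\sigma_j$. So
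$E_j\simeq\KK\gamma$ with $\gamma=\sigma_k\sigma_{k-1}\cdots\sigma_j$. Since
$\gamma\sigma_k=\sigma_{k-1}\gamma$, we get
$E_jB_k\simeq\KK B_{k-1}\gamma\simeq0$.

Each term of $\KK$ is a sum of shifts of $R$ and of products $B_iB$ with $i<k$.
We have $\Hom^*(B_iB,E_j)=\Hom^*(B,B_i\KK\gamma)=0$. By (F2), (F3) and
absorption, $\Hom^*(R,E_j)=\HHH^0(\KK\gamma)\cong\HHH^0(\KK_k)$, which lies in
degree $0$. As the terms of $\KK$ lie in degrees $\le0$, it follows that
$\Hom^*(\KK,E_j)$ lies in degrees $\ge0$. This proves \eqref{eq:E}.

\emph{Step 2: lifting.} Let $f_k\colon qt^{-k}\KK\to X_k$ be the map
$t^{1-k}\KK\sigma_k\otimes\psi$. For $j<k$, maps from $qt^{-k}\KK$ to the two
pieces of $\Cone(\phi_j)$ belong to $\Hom^p(\KK,E_j)$ with $p=2(j-k)$ or
$p=2(j-k)-1$. They vanish by \eqref{eq:E}. Hence $f_k$ lifts through
$\phi_{k-1},\dots,\phi_1$ to a map $f_1\colon qt^{-k}\KK\to\KK Y_{k+1}$. We
define $\KK_{k+1}:=\Cone(f_1)$.

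\emph{Step 3: the cone is absorbing.} For $i<k$, the braid $Y_{k+1}$ commutes
with $\sigma_i$, and hence with $B_i$. So $B_i$ kills the source and the target
of $f_1$ from the right. For $i=k$, the map $f_kB_k$ is an isomorphism by Lemma
\ref{lem:crossing}(3), and each $\phi_jB_k$ is an isomorphism by \eqref{eq:E}.
Thus $f_1B_k$ is an isomorphism, and $\KK_{k+1}B_k\simeq0$.

\emph{Step 4: the hypothesis \eqref{eq:hyp}.} The cone lies in degrees $\le0$
because $Y_{k+1}$ is a positive braid. Let $M>k$ and $\beta\in\Br_{M-1}$.
Multiply \eqref{eq:triangle} on the right by $c_{k+1}^{-1}\beta^+$, and note
that $Y_{k+1}c_{k+1}^{-1}=d_{k+1}$. After rotating the triangle, Lemma
\ref{lem:absorb} gives a long exact sequence
\begin{equation}\label{eq:trace}
\HHH(\KK_k\beta)\longrightarrow\HHH(\KK_{k+1}\beta^+)\longrightarrow
at^{-k}\HHH(\KK_k\beta)\longrightarrow .
\end{equation}
The third term vanishes in Hochschild degree zero. Taking $\beta=1\in\Br_k$, we
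find $\HHH^0(\KK_{k+1})\cong\HHH^0(\KK_k)$.
\end{proof}

\subsection{The Recursion on Binary Sequences}

Let $|\uu|$ denote the number of ones in a binary sequence $\uu$.

\begin{definition}
Let $\uu,\vv$ be binary sequences with $|\uu|=|\vv|$, and let $M$ be the length
of $\uu$. Put $\beta_\uu:=T(z)$, where $z$ lists the positions of the ones of
$\uu$ and then those of the zeros, each in increasing order. Let
$\gamma_{M,\vv}$ be the product, over the zeros of $\vv$ from left to right, of
$\sigma_{p+1}\cdots\sigma_{M-1}$, where $p$ is the number of ones preceding that
zero. Set
\[
\beta(\uu,\vv):=\beta_\uu\gamma_{M,\vv},\qquad\text{and, if }|\uu|\ge1,\qquad
H(\uu,\vv):=\HHH\bigl(\KK_{|\uu|}\,\beta(\uu,\vv)\bigr).
\]
For $|\uu|=1$ this is the braid \eqref{eq:oneone}, and
$H(\uu,\vv)=\HHH(\beta(\uu,\vv))$.
\end{definition}

\begin{proposition}[cf.\ \cite{HM}]\label{prop:rec}
Put $k=|\uu|$. Whenever all their terms are defined, there are isomorphisms
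\[
H(0\uu,1\vv)\cong H(\uu,\vv1),\qquad H(1\uu,0\vv)\cong H(\uu1,\vv),
\]
and long exact sequences
\begin{gather*}
H(\uu,\vv)\longrightarrow H(1\uu,1\vv)\longrightarrow
at^{-k}H(\uu,\vv)\longrightarrow,\\
qt^{-k}H(\uu0,\vv0)\longrightarrow H(0\uu,0\vv)\longrightarrow
H(\uu1,\vv1)\longrightarrow .
\end{gather*}
\end{proposition}
\begin{proof}
Let $\uu$ have length $M-1$, and put $\rho=\sigma_{k+1}\cdots\sigma_{M-1}$. By
\eqref{eq:T},
\[
\beta_{1\uu}=\beta_\uu^+,\qquad \beta_{0\uu}=d_{k+1}\beta_\uu^+,\qquad
\beta_{\uu0}=\beta_\uu,\qquad \beta_{\uu1}=\rho\beta_\uu .
\]
Hence $\beta_\uu^+c_M=c_M\beta_\uu=c_{k+1}\beta_{\uu1}$. By definition,
$\gamma_{M,1\vv}=\gamma_{M-1,\vv}^+$ and $\gamma_{M,0\vv}=c_M\gamma_{M,\vv}$.
Also $\gamma_{M,\vv1}=\gamma_{M,\vv}$, and
$\gamma_{M,\vv0}=\gamma_{M,\vv}\rho$ when $|\vv|=k$. Therefore
\begin{equation}\label{eq:five}
\begin{gathered}
\beta(0\uu,1\vv)=d_{k+1}\beta(\uu,\vv1)^+,\qquad
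\beta(1\uu,0\vv)=c_{k+1}\beta(\uu1,\vv),\qquad
\beta(1\uu,1\vv)=\beta(\uu,\vv)^+,\\
\beta(0\uu,0\vv)=Y_{k+1}\beta(\uu1,\vv1),\qquad
\beta(\uu1,\vv1)=\rho\,\beta(\uu0,\vv0)\rho^{-1}.
\end{gathered}
\end{equation}
The first isomorphism is now Lemma \ref{lem:absorb}(2). The second holds because
$\KK_{k+1}$ absorbs $c_{k+1}$. The first sequence is \eqref{eq:trace}. For the
second, multiply \eqref{eq:triangle} on the right by $\beta(\uu1,\vv1)$, and use
(F2) and the fact that $\rho$ commutes with $\KK_k$.
\end{proof}

\section{Schr\"oder Polynomials and the Sweeping Line}\label{sec:S}

Fix a triple $(m,n,\ell)$. Put $\tau=\tau_{m,n,\ell}$ and
$\Gamma=m\Z_{\ge0}+n\Z_{\ge0}$.

\subsection{Invariant Subsets and Gap Sets}

\begin{definition}[\cite{CGHM}]\label{def:S}
Consider the sets $\Delta\subset\Z_{\ge0}$ that are closed under adding $m$ and
$n$, and that contain an integer $i\in[0,m+n)$ exactly when
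$i+mn-m-n-\ell\in\Gamma$. A \emph{gap} of $\Delta$ is an element of
$\Z_{\ge0}\setminus\Delta$, and an \emph{$n$-generator} is an element of
$\Delta\setminus(\Delta+n)$. Let
\begin{itemize}
\item $\xi_g$ be the number of $n$-generators in $(g+n,g+n+m]$;
\item $\area'$ be the number of gaps that are at least $m+n$;
\item $\codinv'+\binom{\xi_{-1}}2$ be the number of pairs of an $n$-generator
$b$ and a gap $g\ge m+n$ with $b\le g<b+m$.
\end{itemize}
Then
\[
S_{m,n,\ell}(q,t,a):=t^{|\tau|}\sum_\Delta q^{\area'}t^{-\codinv'}
\prod_{\substack{g\text{ a gap}\\ g+m,\;g+n\in\Delta}}(1+at^{-\xi_g}).
\]
\end{definition}

We pass to complements. Give the box $(x,y)$ the \newword{label}
$\ell-n(x-1)-m(y-1)$. The nonnegative labels form the set
$G=\{g\ge0\mid \ell-g\in\Gamma\}$. Since $\ell<mn$, each $g\in G$ labels exactly
one box, and we identify it with that box. A step east subtracts $n$, and a step
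north subtracts $m$. Thus $G$ is a Young diagram, and $\tau$ consists of its
boxes with label at least $m+n$.

\begin{definition}
A \newword{gap set} is a set $A\subset\Z_{\ge0}$ that agrees with $G$ on
$[0,m+n)$, and that contains $g\ge0$ whenever it contains $g+m$ or $g+n$.
\end{definition}

By Sylvester's classical symmetry, exactly one of $j$ and $mn-m-n-j$ lies in
$\Gamma$, for every $j\in\Z$. Taking $j=\ell-i$ shows that the gap sets are the
complements of the sets $\Delta$ in Definition \ref{def:S}.

\begin{lemma}\label{lem:gap}
The gap sets are the sets $G\setminus\lambda$, where $\lambda\subset\tau$ is a
partition.
\end{lemma}
\begin{proof}
For subsets of $G$, this restates the definition. Suppose that a gap set has a
least element $g$ outside $G$. Then $g\ge m+n$, and $g-m$ and $g-n$ lie in $G$.
The box $g-m-n$ is then the east neighbor of one box and the north neighbor of
another. So it has a southwest neighbor, whose label is $g$. This is a
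contradiction.
\end{proof}

\begin{definition}
Let $A$ be a gap set and $h\ge0$. The sequence $\uu_h(A)$ has one letter for
each $g\in A\cap[h,h+m)$, in increasing order. The letter is $0$ if $g+n\in A$,
and $1$ otherwise. The sequence $\vv_h(A)$ is defined in the same way, with $m$
and $n$ exchanged.
\end{definition}

The pair $(\uu_0(A),\vv_0(A))$ is the same for all $A$. We call it the
\newword{initial pair} of $(m,n,\ell)$, and read it from $A=G$. The letters of
$\uu_0$ correspond to the top boxes of the $\lfloor\ell/n\rfloor+1$ columns of
$G$. Its only $1$ comes from the first column, at the label $\ell\bmod m$. The
letters of $\vv_0$ correspond to the last boxes of the $\lfloor\ell/m\rfloor+1$
rows. Its only $1$ comes from the first row, at the label $\ell\bmod n$.

For $g\ge0$, the number $g+n$ is an $n$-generator exactly when $g\in A$ and
$g+n\notin A$. Hence $\xi_g=|\uu_{g+1}(A)|$ for $g\ge-1$, and in particular
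$\xi_{-1}=1$. A gap $g+m+n$ with $g\geq0$ contributes $\xi_g$ to $\codinv'$. So
Definition \ref{def:S} says that
\begin{equation}\label{eq:weights}
t^{-|\tau|}S_{m,n,\ell}=\sum_A\prod_{g\in A}\wt_A(g),\qquad
\wt_A(g):=\begin{cases}
qt^{-\xi_g}&\text{if }g+m+n\in A,\\
1+at^{-\xi_g}&\text{if }g+m\notin A\text{ and }g+n\notin A,\\
1&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Solving the Recursion}

We compare the sequences at $h$ and at $h+1$. If $h\notin A$, they do not
change. If $h\in A$, both lose their first letter. Moreover $\uu_h$ gains a last
letter if $h+m\in A$, and $\vv_h$ gains one if $h+n\in A$. The possibilities for
$h\in A$ are therefore as follows.
\begin{equation}\label{eq:table}
\begin{array}{l|c|c|c}
A\cap\{h+m,\,h+n,\,h+m+n\}&(\uu_h,\vv_h)&(\uu_{h+1},\vv_{h+1})&\wt_A(h)\\ \hline
\{h+n\}&(0\uu,1\vv)&(\uu,\vv1)&1\\
\{h+m\}&(1\uu,0\vv)&(\uu1,\vv)&1\\
\emptyset&(1\uu,1\vv)&(\uu,\vv)&1+at^{-|\uu|}\\
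\{h+m,\,h+n\}&(0\uu,0\vv)&(\uu1,\vv1)&1\\
\{h+m,\,h+n,\,h+m+n\}&(0\uu,0\vv)&(\uu0,\vv0)&qt^{-|\uu|}
\end{array}
\end{equation}
In particular $|\uu_h|=|\vv_h|$ for all $h$. This number is positive as long as
$A$ has an element $\ge h$. Indeed, among such boxes take the highest one in the
leftmost column. Its label $g$ satisfies $g<h+m$ and $g+n\notin A$.

Call a triply graded group \newword{even} if it is free of finite rank in each
degree and vanishes in odd cohomological degrees. Suppose the outer terms of a
long exact sequence in Proposition \ref{prop:rec} are even. Then the connecting
maps vanish, so the middle term is even and the Poincar\'e series add.

\begin{theorem}\label{thm:sweep}
If $(\uu_0,\vv_0)$ is the initial pair of $(m,n,\ell)$, then
$\HHH(\beta(\uu_0,\vv_0))$ is even, with Poincar\'e series
$t^{-|\tau|}S_{m,n,\ell}/(1-q)$.
\end{theorem}
\begin{proof}
For a gap set $A$ and $h\ge0$, put
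\[
F_h(A):=\sum_{A'}\ \prod_{g\in A',\;g\ge h}\wt_{A'}(g),
\]
where $A'$ runs over the gap sets that agree with $A$ on $[0,h+m+n)$. If $A$ has
no element $\ge h$, then $F_h(A)=1$. Otherwise we claim that
$H(\uu_h(A),\vv_h(A))$ is even, with series $F_h(A)/(1-q)$. By
\eqref{eq:weights}, the case $h=0$ is the theorem. The claim is vacuous for
$h>\ell$ by Lemma \ref{lem:gap}, and we argue by descending induction on $h$.

If $h\notin A$, neither the sequences nor $F_h$ change from $h$ to $h+1$.

In the first three rows of \eqref{eq:table}, no $A'$ contains $h+m+n$. So
$F_h(A)=\wt_A(h)F_{h+1}(A)$, and Proposition \ref{prop:rec} gives the claim,
except in the third row when $|\uu|=0$. In that case $A$ has no element $>h$.
Then the pair is $(1,1)$ and $F_h(A)=1+a$, which is the correct value for one
strand.

In the last two rows, both $A_1=A\cap[0,h+m+n)$ and $A_0=A_1\cup\{h+m+n\}$ are
gap sets. Splitting the sum according to whether $A'$ contains $h+m+n$ gives
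\[
F_h(A)=F_{h+1}(A_1)+qt^{-|\uu|}F_{h+1}(A_0).
\]
The claim follows from the second exact sequence of Proposition \ref{prop:rec}.
\end{proof}

\begin{example}
For $(m,n,\ell)=(2,3,5)$ we have $\tau=(1)$ and $G=\{0,1,2,3,5\}$. The initial
pair is $(01,001)$, with braid $\sigma_1^3$. The gap sets $G\setminus\{5\}$ and
$G$ give the chains
\begin{gather*}
(01,001)\to(11,011)\to(11,11)\to(1,1),\\
(01,001)\to(10,010)\to(01,10)\to(1,01)\to(1,1).
\end{gather*}
Their weights are $(1+at^{-1})(1+a)$ and $qt^{-1}(1+a)$, so
$S_{2,3,5}=(1+a)(q+t+a)$.
\end{example}

\section{The Coxeter Braid of a Triangular Partition}\label{sec:knot}

\subsection{An Explicit Conjugation}

\begin{proposition}\label{prop:conj}
Let $(\uu,\vv)$ be the initial pair of $(m,n,\ell)$. Put $\tau=\tau_{m,n,\ell}$
and $M=\lfloor\ell/n\rfloor+1$. Then $\beta(\uu,\vv)$ is conjugate in $\Br_M$ to
$\beta^{\mathrm{cox}}_{M,\tau}$.
\end{proposition}
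\begin{proof}
Note that $M>\tau_1$. We may assume $M\ge2$. Write $\uu=0^i10^{i'}$ and
$\vv=0^j10^{j'}$. Let $r=\ell\bmod n$ be the label of the box $(M,1)$. Then $G$
has $j$ labels in $[0,r)$ and $j'$ labels in $(r,n)$, and the latter lie in
columns $x<M$.

For $1\le x\le M$, let $z_x(h)$ be the least integer $\ge h$ that is congruent
to $\ell-n(x-1)$ modulo $m$. These integers are distinct, since $M\le m$. Put
\[
z(h)=(z_1(h),\dots,z_M(h)),\qquad \bar z(h)=(z_1(h),\dots,z_{M-1}(h)),\qquad
W=T\bigl(z_2(0),\dots,z_M(0)\bigr).
\]
The entry $z_1(0)$ has rank $i+1$ in $z(0)$, the entry $z_M(r)=r$ is the
smallest in $z(r)$, and $z_x(n)=z_{x+1}(0)+n$. These three facts give
\[
T(z(0))=W^+c_{i+1},\qquad T(z(r))=d_M\,T(\bar z(r))^+,\qquad T(\bar z(n))=W .
\]

From $h$ to $h+1$, the entry $z_x$ changes only if $z_x(h)=h$, and it then goes
from smallest to largest. Suppose that $0\le h<r$, or that $r\le h<n$ and $x<M$.
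Then $h\le\ell-n(x-1)$, so $z_x(h)=h$ exactly when $h$ labels a box in column
$x$. Applying Lemma \ref{lem:rotate} once for each such label, we get
\[
T(z(0))\,c_M^{\,j}=Y'\,T(z(r)),\qquad
T(\bar z(r))\,c_{M-1}^{\,j'}=Y''\,T(\bar z(n)).
\]
Here $Y''\in\Br_{M-1}$, and $Y'Y''$ has one factor $Y_x$ for each box
$(x,y)\ne(M,1)$ with label in $[0,n)$. These are the last boxes of the rows of
$G$ above the first. Since $(x+1,y+1)\in G$ exactly when $(x,y)\in\tau$, row
$y+1$ of $G$ has length $\tau_y+1$ if it is nonempty, and $\tau_y=0$ otherwise.
Hence $Y'Y''=\prod_yY_{\tau_y+1}$. Finally,
\begin{align*}
W^+\beta(\uu,\vv)&=T(z(0))\,c_M^{\,j}\,\bigl(c_{M-1}^{\,j'}\bigr)^+
=Y'd_M\bigl(T(\bar z(r))\,c_{M-1}^{\,j'}\bigr)^+\\
&=Y'd_M(Y''W)^+=Y'Y''d_MW^+=\beta^{\mathrm{cox}}_{M,\tau}\,W^+ .\qedhere
\end{align*}
\end{proof}

\begin{example}
For $(m,n,\ell)=(5,4,18)$ we have $\tau=(3,2)$ and $z(0)=(3,4,0,1,2)$. The
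initial pair is $(00010,0010)$, and $W^+=\sigma_2\sigma_3\sigma_4$ conjugates
its braid to $Y_3Y_4d_5$.
\end{example}

\subsection{The Converse}

\begin{proposition}\label{prop:converse}
Suppose that $|\uu|=|\vv|=1$, that $\uu$ has length at least two, and that
$K_{\uu,\vv}$ is a knot. Then $(\uu,\vv)$ is the initial pair of some triple.
\end{proposition}
\begin{proof}
Three rows of \eqref{eq:table} preserve the number of ones. We call them
\emph{moves}:
\[
(0\uu,1\vv)\mapsto(\uu,\vv1),\qquad (1\uu,0\vv)\mapsto(\uu1,\vv),\qquad
(0\uu,0\vv)\mapsto(\uu0,\vv0).
\]
By \eqref{eq:five}, they preserve the number of components of the closure. Each
move shortens a sequence or shifts both ones to the left. So from the given pair
we reach one in which both sequences begin with $1$. Its first strand closes to
a component by itself, so its first sequence has length one. The move that
produced this length was of the form $(01,10^p)\mapsto(1,0^p1)$, and therefore
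the final pair is $(1,1)$. This is the initial pair for $\ell=0$. It remains to
show that if a move sends $(\uu,\vv)$ to an initial pair $(\uu',\vv')$, then
$(\uu,\vv)$ is an initial pair.

Suppose that $\uu'$ and $\vv'$ do not both end in $1$. Their last letters then
determine the move, so $(\uu,\vv)$ is their only predecessor. Choose a triple
$(m,n,\ell)$ with initial pair $(\uu',\vv')$, taking $\ell$ maximal for this $m$
and $n$. For $\ell=mn-1$ both sequences end in $1$, so $\ell+1<mn$. Let $G$ be
the label set for $\ell+1$. The label set for $\ell$ is $(G-1)\cap\Z_{\ge0}$, so
$(\uu',\vv')=(\uu_1(G),\vv_1(G))$. By maximality and \eqref{eq:table}, the
initial pair for $\ell+1$ is a predecessor of $(\uu',\vv')$. Hence it equals
$(\uu,\vv)$.

Otherwise $(\uu',\vv')=(0^{M-1}1,0^{N-1}1)$. Its braid $c_M^N$ closes to a knot,
so $M$ and $N$ are coprime. Its predecessors are $(0^M1,10^{N-1})$ and
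$(10^{M-1},0^N1)$. Take a reduced fraction $n/m$ slightly smaller than $N/M$, so
that $m>M$, and put $\ell=nM$. Then $\vv_0$ has $N$ letters, with its $1$ at the
label $0$. The letters of $\uu_0$ sit at the residues of $0,n,\dots,Mn$ modulo
$m$, with the $1$ at the residue of $Mn$. This residue is the largest, because
$Mn/m$ is just below an integer, while $xN/M$ is not an integer for $0<x<M$. So
the initial pair is the first predecessor. Exchanging the roles of $m,M$ and
$n,N$ gives the second.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The braid $Y_{\tau_y+1}$ has $2\tau_y$ crossings. So
$\beta^{\mathrm{cox}}_{M,\tau}$ has exponent sum $2|\tau|+M-1$ and normalizing
exponent $|\tau|$. Conjugate braids have the same closure and the same
normalizing exponent. Part (1) thus follows from Propositions \ref{prop:conj}
and \ref{prop:converse}. The remaining case $\uu=1$ is the trivial braid on one
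strand, with $\tau=\emptyset$.

By Proposition \ref{prop:conj}, (F2) and Theorem \ref{thm:sweep}, the group
$\HHH(\beta^{\mathrm{cox}}_{M,\tau})$ is free, and
\[
\PC^{\mathrm{KR}}_{K_\tau}
=(at^{1/2}q^{-1/2})^{|\tau|}\,\frac{t^{-|\tau|}S_{m,n,\ell}}{1-q}.
\]
This is part (2).
\end{proof}

\appendix
\section{The Dyck Path Form of the Schr\"oder Polynomial}\label{app:dyck}

The statistics in \eqref{eq:dyck} are as follows. We have
$\area(\lambda)=|\tau|-|\lambda|$, and $\dinv(\lambda)$ counts the boxes of
$\lambda$ with
\[
\frac{\leg}{\arm+1}<\frac nm\le\frac{\leg+1}{\arm}.
\]
Let $\partial\lambda$ be the path that comes down the $y$-axis, follows the
boundary of $\lambda$, and continues along the $x$-axis. For a box $\Box$ with
label $g$, the number $\xi(\lambda,\Box)$ counts the boxes with label in
$(g,g+m]$ whose west edge is a step of $\partial\lambda$.

Put $A=G\setminus\lambda$. The west edge of $h\in G$ is a step of
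$\partial\lambda$ exactly when $h\in A$ and $h+n\notin A$. Hence
$\xi(\lambda,\Box)=\xi_g$. The addable boxes of $\lambda$ are the $g\in A$ with
$g+m\notin A$ and $g+n\notin A$. By \eqref{eq:weights} and Lemma \ref{lem:gap},
formula \eqref{eq:dyck} reduces to the next identity. The count is Mellit's
\cite[proof of Theorem 3.1]{Me}, and it works under any line.

\begin{lemma}
We have $\sum(\xi_g-1)=|\lambda|-\dinv(\lambda)$, where the sum runs over the
boxes $g+m+n$ of $\tau\setminus\lambda$.
\end{lemma}
\begin{proof}
Let $P$ be the northeast corner of such a box. The line $nx+my=\ell-g$ passes
through $P$ and through no other lattice point of the closed quadrant. Followed
to the southeast, it enters the region above $\partial\lambda$ through $\xi_g$
vertical steps, and it leaves each time through a horizontal step. The point $P$
is interior to this region. So $\xi_g-1$ is the number of horizontal steps
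crossed before $P$ plus the number of vertical steps crossed after $P$.

To $P=(x,y')$ and a vertical step in row $y$ crossed after $P$, assign the box
$(x,y)\in\lambda$. This box determines $P$, because
$y'=y+\lfloor\arm\cdot n/m\rfloor$. For any box of $\lambda$, this formula gives
a box $(x,y')$ of $\tau$, since $nx+my'\le n\lambda_y+my\le\ell$. It lies
outside $\lambda$ exactly when $n\cdot\arm\ge m(\leg+1)$. Equality is
impossible, as $\arm<m$. So the vertical steps count the boxes of $\lambda$ with
$n\cdot\arm>m(\leg+1)$. Symmetrically, the horizontal steps count those with
$m\cdot\leg\ge n(\arm+1)$. These two disjoint sets make up the boxes not counted
by $\dinv$.
\end{proof}

\end{document}
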